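\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ah}{a_{\mathrm{hom}}}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[The optimal range for the Liouville theorem]{The optimal moment conditions for the Liouville theorem with degenerate ergodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella, Fehrman and Otto proved a first-order Liouville theorem for elliptic systems whose stationary ergodic coefficients have $p$ moments from above and $q$ moments from below, with $1/p+1/q<2/d$. We determine all exponents $p,q\in[1,\infty]$ for which this theorem is true. For systems the condition is $1/p+1/q\le 2/(d-1)$, with the single exception $(d,p,q)=(3,1,\infty)$. For scalar equations it is that $1/p+1/q\le 4/(d-1)$ or $p=1$. In particular, first moments suffice in every dimension for scalar solutions of pointwise subquadratic growth. In all remaining cases we construct periodic counterexamples.
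\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper concerns entire solutions $u:\R^d\to\R^m$, with $d\ge2$ and $m\ge1$, of $-\nabla\cdot a\nabla u=0$. Here $a(x)$ is a random positive definite linear map of $\R^{m\times d}$ into itself, not necessarily symmetric. Its law is stationary and ergodic under translations, and $\en{\cdot}$ denotes the expectation on the probability space $\Omega$. Following Bella, Fehrman and Otto \cite{BFO}, we measure the degeneracy of $a$ by
\[
\lambda:=\inf_{\xi\ne0}\frac{\xi\cdot a\xi}{|\xi|^2}\qquad\text{and}\qquad\mu:=\sup_{\xi\ne0}\frac{|a\xi|^2}{\xi\cdot a\xi},
\]
and we assume, for some $p,q\in[1,\infty]$, that
\begin{equation}\label{apq}
\mu\in L^p(\Omega)\qquad\text{and}\qquad\lambda^{-1}\in L^q(\Omega).
\end{equation}
We write $s:=\frac1p+\frac1q$, $p':=\frac p{p-1}$ and $K:=\en\mu+\en{\lambda^{-1}}$.

Let $e(v):=\nabla v\cdot a\nabla v$. For a ball $B$, let $H(B)$ and $H_0(B)$ be the closures of $C^1(\overline B)$ and $C^1_c(B)$ in the norm $\int_B|v|+(\int_Be(v))^{1/2}$. A function is {\it $a$-harmonic} in $B$ if it belongs to $H(B)$ and solves the equation in the sense of distributions. It is $a$-harmonic in $\R^d$ if this holds in every ball. In order that the equation can be tested with elements of $H_0(B)$, we assume throughout, as in \cite{Lau}, that almost surely
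\begin{equation}\label{sector}
a_{\rm sym}^{-1/2}\,a\,a_{\rm sym}^{-1/2}\in L^\infty_{\rm loc}(\R^d),
\end{equation}
where $a_{\rm sym}$ is the symmetric part of $a$. This qualitative condition is void for symmetric $a$ and involves no moment bound. It is not stated in \cite{BFO}, where such test functions are used without comment.

The {\it $a$-affine} functions are the functions $c+\psi_\xi$ with $c\in\R^m$ and $\xi\in\R^{m\times d}$. Here $\psi_\xi(x)=\xi x+\phi_\xi(x)$, and $\phi_\xi$ is the corrector of Lemma~\ref{lm1} below. We put $\|u\|_{r,B}:=(\fint_B|u|^r)^{1/r}$, read as the essential supremum if $r=\infty$. The field $a$ has the {\it Liouville property} if every $a$-harmonic function on $\R^d$ which satisfies
\begin{equation}\label{growth}
\|u\|_{2p',B_R}=O(R^{1+\alpha})\quad\text{as }R\to\infty,\ \text{for some }\alpha<1,
\end{equation}
is $a$-affine. By \cite[Theorem~1]{BFO}, this property holds almost surely if $s<2/d$. Our main result gives the exact range.

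\begin{theorem}\label{main}
Let $d\ge2$, $m\ge1$ and $p,q\in[1,\infty]$. The Liouville property holds almost surely for every stationary ergodic ensemble satisfying \eqref{apq} if and only if
\begin{align}
&\frac1p+\frac1q\le\frac2{d-1}\quad\text{and}\quad(d,p,q)\ne(3,1,\infty),&&\text{when }m\ge2,\label{sys}\\
&\frac1p+\frac1q\le\frac4{d-1}\quad\text{or}\quad p=1,&&\text{when }m=1.\label{sca}
\end{align}
\end{theorem}

So there is no restriction on the exponents for systems in the plane, or for scalar equations in dimension three. For $m=p=q=1$ the theorem says, in every dimension and under the sole moment assumption $K<\infty$, that an $a$-harmonic function with $|u(x)|\le C(1+|x|)^{1+\alpha}$ is $a$-affine. Condition \eqref{sca} is not monotone in $p$ because the norm in \eqref{growth} becomes stronger as $p$ decreases.

The correctors require only first moments. For symmetric scalar coefficients the next lemma is known, see \cite{CD}. We will not use the flux corrector.

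\begin{lemma}\label{lm1}
Let $K<\infty$. There are random fields $\phi_\xi$, linear in $\xi$, whose gradients are stationary and of mean zero, such that almost surely $\psi_\xi$ is $a$-harmonic in $\R^d$ and $\fint_{B_R}|\phi_\xi|=o(R)$. The homogenized coefficients $\ah\xi:=\en{a\nabla\psi_\xi}$ satisfy
\[
K^{-1}|\xi|^2\le\en{e(\psi_\xi)}\le\xi\cdot\ah\xi\qquad\text{and}\qquad|\ah\xi|\le K|\xi|.
\]
\end{lemma}

In the range \eqref{sys}, the Liouville property comes from a large-scale $C^{1,\alpha}$-estimate for the excess
\[
\Exc(r):=\inf_\xi\fint_{B_r}e(u-\psi_\xi).
\]

\begin{theorem}\label{excess}
Let $m\ge1$ and $\alpha\in(0,1)$, and assume \eqref{apq} with exponents satisfying \eqref{sys}. There is a constant $C=C(d,m,\alpha,K)$ and, almost surely, a radius $r_*<\infty$ such that every $a$-harmonic function in $B_R$ satisfies
\[
\Exc(r)\le C\Big(\frac rR\Big)^{2\alpha}\Exc(R)\qquad\text{for }r_*\le r\le R.
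\]
\end{theorem}

The proof shows that the energy of solutions cannot concentrate under blow-down. Beyond \eqref{sys} it can concentrate, on thin insulated conducting fibres, and the scalar case needs a different method.

\begin{theorem}\label{scalar}
Let $m=1$ and $d\ge3$, and assume \eqref{apq} with exponents satisfying \eqref{sca}. Then the Liouville property holds almost surely.
\end{theorem}

Here we replace the excess by a supremum norm whose weight is large on the fibres. For $m=1$, write $\phi=(\phi_{e_i})_i$, $\Psi=x+\phi$ and $Lv=\nabla\cdot a\nabla v$. By Lebesgue's differentiation theorem, the ergodic theorem and Lemma~\ref{lm1}, we can fix $M$ so large that the stationary set
\begin{equation}\label{good}
G:=\Big\{x:\ \sup_{\rho>0}\fint_{B_\rho(x)}\lambda^{-1}\le M,\quad\sup_{\rho\ge M}\frac1\rho\fint_{B_\rho(x)}|\phi-\phi(x)|\le\frac14\Big\}
\end{equation}
has positive density. We call $W:D\to[0,\infty]$ an {\it $A$-barrier} in the ball $D$ if, for every $k>0$,
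\[
W\wedge k\in H(D)\qquad\text{and}\qquad L(W\wedge k)\le A1_G\ \text{ in }D.
\]
The weight is the sum of two barriers. The first one stands in for $|x|^2$.

\begin{lemma}\label{lm2}
Let $m=1$ and $K<\infty$. There is a constant $A$ and, almost surely, an a.e.\ finite function $W_0\ge|\Psi|^2$ which is an $A$-barrier in every ball, and for which $R^{-2}W_0(R\,\cdot)\to|x|^2$ locally in measure as $R\to\infty$.
\end{lemma}

The second barrier dominates a given subquadratic solution, but is negligible on all scales around the origin. Let $\theta(t):=\min\{t_+,1\}$.

\begin{lemma}\label{lm3}
Under the assumptions of Theorem~\ref{scalar}, let $\eps\in(0,\frac14)$ and $V:=R^{2-2\eps/d}$. There are a sequence of radii $R\to\infty$ and random variables $\Theta_R$, tending to zero almost surely along this sequence, with the following property. If $u$ is $a$-harmonic in $B_{5R}$ and $\|u\|_{2p',B_{5R}}\le R^{2-3\eps}$, then there are a ball $D$ with $B_R\subset D\subset B_{5R}$ and a $1$-barrier $Y\in H(D)$ such that
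\begin{equation}\label{Y}
|u|\le V+Y\ \text{ in }D,\qquad(V-Y)_+\in H_0(D),\qquad\sup_{1\le r\le R/2}\fint_{B_r}1_G\,\theta(Y)\le\Theta_R.
\end{equation}
\end{lemma}

The exponent $4/(d-1)$ enters only through the following deterministic estimate. Solutions need not be locally bounded in this range. Nevertheless, many solutions together admit a common majorant at almost no cost.

\begin{lemma}\label{lm4}
Let $m=1$, $d\ge3$, $p>1$ and $0<s\le\frac4{d-1}$, and suppose $\|\mu\|_{L^p(B_2)}+\|\lambda^{-1}\|_{L^q(B_2)}\le\Lambda$. Let $u_1,\dots,u_N$ be $a$-harmonic in $B_2$ with $\|u_i\|_{L^{2p'}(B_2)}\le1$. For every $\delta>0$ and $T\ge1$ there is $b\in H(B_1)$ such that, with $C=C(d,p,q,\Lambda,\delta)$,
\[
b\ge\max_i(|u_i|-T)_+,\qquad\|Lb\|_{L^1(B_1)}\le CN^\delta,\qquad|\{b>0\}|\le CN^\delta T^{-1/2}.
\]
\end{lemma}

Finally, the conditions of Theorem~\ref{main} are necessary already for periodic symmetric coefficients.

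\begin{theorem}\label{counter}
Suppose that $m\ge2$ and \eqref{sys} fails, or that $m=1$ and \eqref{sca} fails. Then there are a symmetric $\Z^d$-periodic field $a$, with $\mu\in L^p_{\rm loc}$ and $\lambda^{-1}\in L^q_{\rm loc}$, and a locally Lipschitz $a$-harmonic function $u\not\equiv0$ on $\R^d$ which satisfies \eqref{growth}. The function $u$ vanishes outside a tube whose integer translates are pairwise disjoint. For $m\ge2$ and given $\eps\in(0,1)$, one can also arrange that $\int_{\R^d}e(u)<\infty$ and $\|u\|_{2p',B_R}=O(R^{(1+\eps)(1+1/p)/2})$.
\end{theorem}

For systems with $p>1$, therefore, even sublinear solutions need not be constant outside the range \eqref{sys}. The reason for the two different thresholds is that, by rotating its components, a solution of a system can gain amplitude along a fibre while its current decreases. The coefficients in Theorem~\ref{counter} are not locally uniformly elliptic, and we make no claim of sharpness for lattice models.

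For uniformly elliptic periodic coefficients, Liouville theorems and the compactness method go back to Avellaneda and Lin \cite{AL87,AL89}. In the ergodic case, Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} studied harmonic functions of at most linear growth by an entropy argument. Gloria, Neukamm and Otto \cite{GNO} introduced the intrinsic excess and proved the first-order theorem under uniform ellipticity. The degenerate theory of \cite{BFO} was quantified by Bella and Kniely \cite{BK}, still for $s<2/d$. The coarse-grained ellipticity condition in Lau's homogenization theorem \cite{Lau} is likewise deduced from moment bounds in that range. To our knowledge, the first-order Liouville property had not been derived from \eqref{apq} for any $s>2/d$.

The exponent $2/(d-1)$, and the use of Sobolev's inequality on spheres to reach it, appear in the div-curl lemma of Briane and Casado-D\'iaz \cite{BCD}. Step~2 in the proof of Theorem~\ref{excess} is a version of their argument. For scalar equations with $s<2/(d-1)$, Bella and Sch\"affner \cite{BS} proved local boundedness, the Harnack inequality, and the Liouville theorem for bounded solutions. We borrow from them the idea of adapting a radial cutoff to the solution. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} recently extended this local theory to coarse ellipticity. Sharpening the examples of \cite{FSS}, they also used insulated fibres to show that local boundedness and the Harnack inequality fail for all $s\ge2/(d-1)$ when $d\ge3$ and $1<p,q<\infty$. Theorem~\ref{scalar} thus reaches well beyond the range of the De Giorgi--Nash--Moser theory.

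Several other ideas have known origins. Ba and Mathieu \cite{BM} used a maximal function to obtain a Sobolev inequality under first moments, which is the role of the first condition in \eqref{good}. Lemma~\ref{lm2} is modelled on the odometer of the divisible sandpile \cite{LMPU}. The choice of blow-down scales follows Simon \cite{Simon}, and the appendix uses the truncation methods of Stampacchia \cite{St} and of Boccardo and Murat \cite{BoM}. The counterexamples rest on the failure of unique continuation. We quote a theorem of Filonov \cite{Fil} for $d\ge4$, and for $d=3$ we use alternating oscillations in the spirit of Iwaniec, Verchota and Vogel \cite{IVV}.

\smallskip
{\bf Organization and Notation.} Sections 2--9 prove the statements above in the order in which they were made. The appendix collects the facts about scalar subsolutions that are used in Sections 5--8. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. We put $n:=d-1$, $p_*:=\frac{2p}{p+1}$ and $q_*:=\frac{2q}{q+1}$. Then $p_*$ is conjugate to $2p'$, and H\"older's inequality gives
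\begin{equation}\label{holder}
\|\nabla v\|^2_{L^{q_*}(E)}\le\|\lambda^{-1}\|_{L^q(E)}\int_Ee(v),\qquad\|a\nabla v\|^2_{L^{p_*}(E)}\le\|\mu\|_{L^p(E)}\int_Ee(v).
\end{equation}
Given $r_k\to\infty$, we set $a_k=a(r_k\cdot)$, $\psi_{\xi,k}=r_k^{-1}\psi_\xi(r_k\cdot)$ and $G_k=G/r_k$, and the index $k$ marks everything formed from these. We use the ergodic theorem in the following form. If $F$ is stationary and integrable, then almost surely $F(r_k\cdot)\rightharpoonup\en F$ weakly in $L^1_{\rm loc}$ for every such sequence. In particular $\mu_k$ and $\lambda_k^{-1}$ are locally equi-integrable. So, by \eqref{holder}, a bound on $\int_Be_k(v_k)$ makes $\nabla v_k$ and $a_k\nabla v_k$ weakly precompact, and $v_k-\fint_Bv_k$ strongly precompact, in $L^1(B)$.

\section{The Proof of Theorem \ref{main}}

Assume \eqref{sys}, for any $m\ge1$, and let $u$ be $a$-harmonic and satisfy \eqref{growth}, where we may take $\alpha>0$. Let $\eta$ be a radial cutoff for $B_R$ in $B_{2R}$. Integrating the identity \eqref{identity} below against $-(\eta^2)'(\rho)\,d\rho$ gives $\int\eta^2e(u)=-2\int\eta\,(u\otimes\nabla\eta)\cdot a\nabla u$. Hence, for large $R$,
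\[
\Exc(R)\le\fint_{B_R}e(u)\lesssim R^{-2}\|\mu\|_{p,B_{2R}}\|u\|^2_{2p',B_{2R}}\lesssim R^{2\alpha}.
\]
Apply Theorem~\ref{excess} with a rational exponent in $(\alpha,1)$ and let $R\to\infty$. We obtain $\Exc(r)=0$ for all $r\ge r_*$. The pairs $(c,\xi)$ with $u=c+\psi_\xi$ in $B_r$ thus form a decreasing family of nonempty finite-dimensional affine spaces. They have a common element, so $u$ is $a$-affine.

This proves sufficiency for $m\ge2$, and also for $d=2$, where \eqref{sys} always holds. The rest of the sufficiency is Theorem~\ref{scalar}.

For necessity, translate the field of Theorem~\ref{counter} by a vector uniformly distributed in $[0,1)^d$. The resulting ensemble is stationary and ergodic and satisfies \eqref{apq}. Its $a$-affine functions have periodic gradients, whereas $\nabla u$ is not periodic. \qed

\section{Proof of Lemma~\ref{lm1}}

Let $\mathcal G$ be the span of the gradients at the origin of the smooth stationary fields $x\mapsto\int\varphi(y)g(a(\cdot+x+y))\,dy$, where $\varphi\in C_c^\infty$ and $g:\Omega\to\R^m$ is bounded. For each finite-dimensional $X\subset\mathcal G$ there is a unique $F_X\in X$, linear in $\xi$, with $\en{F\cdot a(\xi+F_X)}=0$ for all $F\in X$. The Cauchy--Schwarz inequality and the definition of $\mu$ give
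\[
\en{(\xi+F_X)\cdot a(\xi+F_X)}=\xi\cdot\en{a(\xi+F_X)}\le\en\mu|\xi|^2.
\]
Take a weak cluster point $F_\xi$ of $F_X$ as $X$ increases, in the Hilbert space with norm $\en{F\cdot aF}^{1/2}$, simultaneously for a basis of matrices $\xi$. The maps $F\mapsto F$ and $F\mapsto aF$ are continuous from this space into $L^1(\Omega)$. Therefore $\en{F_\xi}=0$ and $\en{F\cdot a(\xi+F_\xi)}=0$ for all $F\in\mathcal G$. The latter says that the stationary extension of $a(\xi+F_\xi)$ is divergence free. Since $F_\xi$ is also a strong limit of elements of $\mathcal G$, its stationary extension is almost surely the gradient of a function $\phi_\xi$ which lies in $H(B)$ for every ball $B$.

Lower semicontinuity gives $\en{e(\psi_\xi)}\le\xi\cdot\ah\xi$. The other two bounds then follow from $|\xi|^2\le\en{\lambda^{-1}}\en{e(\psi_\xi)}$ and $|\ah\xi|^2\le\en\mu\en{e(\psi_\xi)}$. The ergodic theorem and Rellich's theorem give $\fint_{B_R}|\phi_\xi-\fint_{B_R}\phi_\xi|=o(R)$. Summing the differences of the averages over dyadic radii shows that $\fint_{B_R}\phi_\xi=o(R)$ as well. \qed

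\section{Proof of Theorem~\ref{excess}}

If $p=q=\infty$ we replace $q$ by a large finite number, so that at least one exponent is finite. Since $\frac1{q_*}-\frac1{2p'}=\frac s2$, condition \eqref{sys} gives on every sphere $S$ the embedding
\begin{equation}\label{sob}
W^{1,q_*}(S)\subset L^{2p'}(S).
\end{equation}
The excluded triple corresponds to the false embedding of $W^{1,2}$ into $L^\infty$ in two dimensions.

\step1 We claim that an $a$-harmonic function $u$ satisfies, for every $x_0$ and a.e.\ admissible radius $\rho$,
\begin{equation}\label{identity}
\int_{B_\rho(x_0)}e(u)=\int_{\partial B_\rho(x_0)}u\cdot(a\nabla u)\nu.
\end{equation}
Indeed, $J=a\nabla u$ is integrable and divergence free, so for a.e.\ $\rho$
\begin{equation}\label{ibp}
\int_{B_\rho(x_0)}\nabla\zeta\cdot J=\int_{\partial B_\rho(x_0)}\zeta\cdot J\nu\qquad\text{for all }\zeta\in C^1.
\end{equation}
Let $\zeta\to u$ in $H$. The left side converges by \eqref{sector}. By \eqref{holder} and Fubini's theorem, on a.e.\ sphere we have $J\in L^{p_*}$ and, along a subsequence, $\zeta\to u$ in $W^{1,q_*}$. So the right side converges by \eqref{sob}.

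\step2 Let $r_k\to\infty$, and let $w_k$ be $a_k$-harmonic in $B_1$ with bounded energy. Suppose that $w_k\to w$ and $J_k:=a_k\nabla w_k\rightharpoonup J$ in $L^1(B_1)$, and that $e_k(w_k)$ converges weakly to a measure $\mathfrak m$. By \eqref{holder}, $w\in W^{1,q_*}$ and $J\in L^{p_*}$. We claim that, for every $x_0\in B_1$ and a.e.\ $\rho<1-|x_0|$,
\begin{equation}\label{limit}
\mathfrak m(B_\rho(x_0))=\int_{\partial B_\rho(x_0)}w\cdot J\nu.
\end{equation}
By Step~1 it suffices to show that, for a.e.\ sphere $S$ centred at $x_0$, the integrals $\int_Sw_k\cdot J_k\nu$ converge to the right side along some subsequence.

We use de la Vall\'ee Poussin's criterion on $\Omega$, the ergodic theorem and Fatou's lemma. For a.e.\ $S$ they provide a subsequence along which $w_k\to w$ in $L^1(S)$, the quantities $\int_Se_k(w_k)$, $\|\mu_k\|_{L^p(S)}$ and $\|\lambda_k^{-1}\|_{L^q(S)}$ are bounded, and $\mu_k^p$ (if $p<\infty$) and $\lambda_k^{-q}$ (if $q<\infty$) are equi-integrable on $S$. Fix $\delta>0$ and let $E_k=S\cap\{|w_k-w|>\delta\}$, whose measure tends to zero. Applying \eqref{sob} to $(|w_k-w|-\delta)_+$ gives
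\[
\int_S|w_k-w||J_k|\le\delta\int_S|J_k|+C\big(\|\nabla(w_k-w)\|_{L^{q_*}(E_k)}+\|w_k-w\|_{L^1(S)}\big)\|J_k\|_{L^{p_*}(E_k)}.
\]
By \eqref{holder}, both factors in the last term are bounded. The first tends to zero if $q<\infty$, and the second does if $p<\infty$. As $\delta$ is arbitrary, $\int_S|w_k-w||J_k|\to0$. Finally, \eqref{ibp} shows that $\int_S\zeta\cdot J_k\nu\to\int_S\zeta\cdot J\nu$ for $\zeta\in C^1$. This extends to $\zeta=w$, which is a limit of such functions in $L^{2p'}(S)$ by \eqref{sob}. So \eqref{limit} holds.

\step3 Let $u_k$ be $a_k$-harmonic in $B_1$ with bounded energy and mean zero. Along a subsequence, $u_k\to u$ and $a_k\nabla u_k\rightharpoonup J_0$ in $L^1(B_1)$. We claim that $u$ is $\ah$-harmonic and that
\begin{equation}\label{energyconv}
\int_{B_\rho}e_k(u_k-\psi_{\xi,k})\to\int_{B_\rho}(\nabla u-\xi)\cdot\ah(\nabla u-\xi)\qquad\text{for all }\xi\text{ and }\rho<1.
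\end{equation}
Step~2 applies to subsequences of $w_k=u_k-\psi_{\xi,k}$, with $w=u-\xi x$ and $J=J_0-\ah\xi$. In particular, the right side of \eqref{limit} is nonnegative. It does not change if a constant is added to $w$. Let $x_0$ be a Lebesgue point of $\nabla u\in L^{q_*}$ and of $J_0\in L^{p_*}$. As $h\to0$, suitable constants $c_h$ give
\[
h^{-1}(w(x_0+hy)-c_h)\to\nabla w(x_0)y\ \text{ in }W^{1,q_*}(B_1),\qquad J(x_0+hy)\to J(x_0)\ \text{ in }L^{p_*}(B_1).
\]
Along a subsequence both convergences hold on a.e.\ sphere, and \eqref{sob} yields $\nabla w(x_0)\cdot J(x_0)\ge0$. That is,
\begin{equation}\label{minty}
(\nabla u(x_0)-\xi)\cdot(J_0(x_0)-\ah\xi)\ge0\qquad\text{for all }\xi.
\end{equation}
Letting $\xi$ approach $\nabla u(x_0)$ from every direction, we get $J_0=\ah\nabla u$. Hence $u$ is $\ah$-harmonic and smooth. Now \eqref{limit} identifies every limit measure, which gives \eqref{energyconv} for a.e.\ $\rho$, and by monotonicity for all $\rho$.

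\step4 We show that there is $\vartheta=\vartheta(d,m,\alpha,K)\in(0,\frac12)$ such that $\Exc(\vartheta R)\le\vartheta^{2\alpha}\Exc(R)$ for all large $R$ and all $a$-harmonic functions in $B_R$. Suppose that this fails along radii $r_k\to\infty$. Subtracting the optimal $a$-affine function and rescaling, we find $a_k$-harmonic functions $u_k$ of mean zero with
\[
\fint_{B_1}e_k(u_k)=1\qquad\text{and}\qquad\fint_{B_\vartheta}e_k(u_k-\psi_{\xi,k})>\vartheta^{2\alpha}\quad\text{for all }\xi.
\]
The limit $u$ of Step~3 satisfies $\fint_{B_1}|\nabla u|\le K^{1/2}$. Constant-coefficient theory gives $|\nabla^2u|\le C(d,m,K)$ in $B_{1/2}$. With $\xi=\nabla u(0)$, \eqref{energyconv} then yields $\vartheta^{2\alpha}\le C(d,m,K)\vartheta^2$, which is false for small $\vartheta$.

The theorem follows by iteration, since $\Exc(r)\le\vartheta^{-d}\Exc(\rho)$ for $\vartheta\rho\le r\le\rho$. \qed

\section{Proof of Theorem~\ref{scalar}}

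Suppose that $u$ is $a$-harmonic and satisfies \eqref{growth}, but is not $a$-affine. Choose a rational $\eps\in(0,\frac14)$ such that $\|u\|_{2p',B_{5R}}\le R^{2-4\eps}$ for large $R$, and fix $\beta\in(2-\eps,2)$. Along the sequence $R_j$ of Lemma~\ref{lm3}, applied to $R_j^\eps u$, we obtain balls $D_j$ and barriers $Y_j$. With $\rho_j:=R_j^{1-\eps/d}$ they satisfy
\[
|u|\le R_j^{-\eps}(\rho_j^2+Y_j)\quad\text{in }D_j.
\]
The sum $W_0+Y_j$ is an $(A+1)$-barrier in $D_j$. Our substitute for the excess is
\[
\mathcal N_j(r):=\min_{\psi\ a\text{-affine}}\Big\|\frac{u-\psi}{r^2+W_0+Y_j}\Big\|_{L^\infty(D_j)}.
\]

\step1 We choose the scales. For $r\le\rho_j$ we have $\mathcal N_j(r)\le(\rho_j/r)^2R_j^{-\eps}$. So, for fixed $k$, the function $r^{2-\beta}\mathcal N_j(r)$ tends to zero uniformly on $[\rho_j/k,\rho_j]$ as $j\to\infty$.

On the other hand, $\liminf_j\mathcal N_j(k)>0$. To see this, fix a large ball $B$. By Lemma~\ref{tools}(a), $\nabla\log(1+Y_j)$ is bounded in $L^1(B)$. By \eqref{Y}, $Y_j\le1$ on at least half of $G\cap B$ for large $j$. Poincar\'e's inequality bounds $\log(1+Y_j)$ in $L^1(B)$. If $\mathcal N_j(k)\to0$ along a subsequence, then $u$ would be a local limit in measure of $a$-affine functions. As these form a finite-dimensional space, $u$ would be $a$-affine.

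For each $k$ we can therefore pick $j=j(k)\ge k$ such that the maximum of $r^{2-\beta}\mathcal N_j(r)$ over $[k,\rho_j]$ is positive and is attained at some $r_k\le\rho_j/k$. Let $\psi$ be optimal for $\mathcal N_j(r_k)$. On the ball $\tilde D_k:=D_j/r_k\supset B_k$ define
\[
v_k:=\frac{(u-\psi)(r_k\cdot)}{r_k^2\mathcal N_j(r_k)},\qquad\tilde Y_k:=r_k^{-2}Y_j(r_k\cdot),\qquad W_k:=r_k^{-2}W_0(r_k\cdot)+\tilde Y_k.
\]
By Lemmas~\ref{lm1}, \ref{lm2} and \ref{tools}(e),
\begin{equation}\label{inmeasure}
\Psi_k\to x\quad\text{and}\quad W_k\to|x|^2\quad\text{locally in measure},\qquad\text{and}\qquad|\Psi_k|^2\le W_k.
\end{equation}
By construction,
\begin{equation}\label{normal}
\min_{c,\xi}\Big\|\frac{v_k-c-\xi\cdot\Psi_k}{1+W_k}\Big\|_{L^\infty(\tilde D_k)}=1,
\end{equation}
and the minimum is attained at $(c,\xi)=0$.

\step2 We claim that there is a constant $C$ such that, for every dyadic $\rho\ge1$ and all $k\ge k_0(\rho)$,
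\begin{equation}\label{tail}
|v_k|\le C\rho^{\beta-2}(\rho^2+W_k)\quad\text{in }\tilde D_k.
\end{equation}
For $\rho\le k$, the maximality of $r_k$ provides $\ell_\rho=c_\rho+\xi_\rho\cdot\Psi_k$ with $|v_k-\ell_\rho|\le\rho^{\beta-2}(\rho^2+W_k)$, and we may take $\ell_1=0$. Hence $|\ell_{2\rho}-\ell_\rho|\le5\rho^{\beta-2}(\rho^2+W_k)$. Evaluating this on $B_\rho$ and using \eqref{inmeasure}, we get for large $k$
\[
|c_{2\rho}-c_\rho|+\rho|\xi_{2\rho}-\xi_\rho|\le C(d)\rho^\beta.
\]
Since $\beta>1$, summation gives $|c_\rho|+\rho|\xi_\rho|\lesssim\rho^\beta$. Together with $\rho|\Psi_k|\le\rho^2+W_k$, this proves \eqref{tail}.

\step3 We identify the limit. Let $\delta>0$ and $l\in\mathbb N$. By \eqref{tail} and $\beta<2$, we have $|v_k|\le C_\delta+\frac\delta2W_k$ for large $k$. Lemma~\ref{tools}(b) shows that the functions
\[
g_k=(\pm v_k+l-\delta W_k)_+
\]
are uniformly bounded and satisfy $-L_kg_k\le\delta(A+1)$. By Lemma~\ref{tools}(d) they are precompact in $L^1_{\rm loc}$. Take first $\delta=1$ and a diagonal subsequence in $l$. In view of \eqref{inmeasure} and \eqref{tail}, $v_k$ then converges locally in measure to a function $v$ with $|v|\lesssim(1+|x|)^\beta$.

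For general $\delta$, Lemma~\ref{tools}(d) gives $-\nabla\cdot\ah\nabla(\pm v+l-\delta|x|^2)_+\le\delta(A+1)$. On any given ball the positive part can be dropped when $l$ is large. Letting $\delta\to0$, we conclude that $v$ is $\ah$-harmonic. Since $\beta<2$, it is affine: $v=c+\xi\cdot x$.

\step4 We improve the convergence. The subsolutions $z_k:=|v_k-c-\xi\cdot\Psi_k|$ tend to zero locally in measure. By \eqref{tail} they satisfy $z_k\le C+\frac18W_k$ for large $k$. Lemma~\ref{tools}(b) shows that
\[
g_k:=\big(z_k-\tfrac14-\tfrac14W_k\big)_+\quad\text{satisfies}\quad-L_kg_k\le(A+1)1_{G_k}.
\]
Since $\rho_j/r_k\ge k$, we have $g_k\le((\rho_j/r_k)^2-\tilde Y_k)_+$ for large $k$. So $g_k\in H_0(\tilde D_k)$ by \eqref{Y}.

For $x\in G$ with $|x|$ large, \eqref{good} and Lemma~\ref{lm1} give $|\phi(x)|\le\frac14|x|+2^d\fint_{B_{2|x|}}|\phi|\le\frac12|x|$. Thus $|x|\le2|\Psi_k(x)|+1$ on $G_k$ for large $k$. On $\{g_k>0\}$ we have $|\Psi_k|^2\le W_k\le8C$ and $z_k>\frac14$. The sets $G_k\cap\{g_k>0\}$ therefore lie in a fixed ball, and their measure tends to zero. Lemma~\ref{tools}(c) now gives $\|g_k\|_{L^\infty}\to0$. Hence $z_k\le\frac12(1+W_k)$ in $\tilde D_k$ for large $k$, which contradicts \eqref{normal}. \qed

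\section{Proof of Lemma~\ref{lm2}}

Formally $L|\Psi|^2=f:=2\sum_ie(\Psi_i)$, which is stationary and integrable but unbounded. We add to $|\Psi|^2$ a stationary function which spreads $f$ over $G$ with bounded density. Fix $A>2^d\en f/\en{1_G}$.

\step1 For a ball $B$ and $j\in\mathbb N$, let $w_{B,j}\in H_0(B)$, extended by zero, solve
\[
-Lw+A1_G\,\theta(w)=f\wedge j\quad\text{in }B.
\]
The operator is strongly monotone and continuous on $H_0(B)$. So the solution exists, is unique, and depends measurably on $a$ as a limit of Galerkin approximations. Testing with the positive part of a difference shows that $w_{B,j}\ge0$ and that $w_{B,j}$ increases with $B$ and $j$. Consequently $w_j:=w_{B_j,j}$ increases to a limit $w\in[0,\infty]$. This limit does not depend on the centre of the balls, and is therefore stationary.

Testing with $\theta(w_j/\delta)$ and letting $\delta\to0$ gives $A\int_{B_j}1_G\theta(w_j)\le\int_{B_j}f$. For $|z|\le j$ we have $w_{B_j(z),j}\le w_{2j}$. By stationarity, and averaging over $z\in B_j$,
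\[
\Big\langle\fint_{B_1}1_G\theta(w_j)\Big\rangle\le\fint_{B_j}\Big\langle\fint_{B_1(z)}1_G\theta(w_{2j})\Big\rangle dz\le\frac1{|B_j|}\Big\langle\int_{B_{2j}}1_G\theta(w_{2j})\Big\rangle\le\frac{2^d\en f}A.
\]
Hence $\en{1_G\theta(w)}<\en{1_G}$, and the stationary set $\{w\le1\}$ has positive density.

\step2 Let $W_0:=|\Psi|^2+w$ and fix $k>0$. Let $h(t)=t^2$ for $t^2\le k$, continued linearly as a $C^1$ function. The function $P=\sum_ih(\Psi_i)$ belongs to $H(B)$ for every ball, and $LP=\sum_ih''(\Psi_i)e(\Psi_i)\le f$. Therefore
\[
L\big((P+w_j)\wedge k\big)\le A1_G+(f-j)_+\quad\text{in }B_j.
\]
By Lemma~\ref{tools}(a), the energies of these functions are locally bounded uniformly in $j$. Their limit is $(P+w)\wedge k=W_0\wedge k$. So $W_0$ is an $A$-barrier in every ball, and the same argument without $P$ shows that $w$ is one too.

Lemma~\ref{tools}(e), with $G'=\{w\le1\}$, gives $R^{-2}w(R\,\cdot)\to0$ locally in measure. By the ergodic theorem the stationary set $\{w=\infty\}$ must then be null. Since $R^{-1}\Psi(R\,\cdot)\to x$ in $L^1_{\rm loc}$, the lemma follows. \qed

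\section{Proof of Lemma~\ref{lm3}}

Lowering $q$ if $p=q=\infty$, we may assume $s>0$. Put $T:=R^{2-2\eps}$ and $\mathcal Z:=\Z^d\cap B_{R/2}$.

\step1 Let $D=B_{2R}(y)$ with $y\in\mathcal Z$. For $0\le b\in H(D)$, let $Y_D[b]\in V+b+H_0(D)$ solve
\[
LY=1_G\,\theta(Y)\quad\text{in }D.
\]
As in the previous section, the solution exists, is unique and nonnegative, and increases with $b$. It is a $1$-barrier, and $(V-Y)_+\in H_0(D)$.

Let $u$ be as in the lemma, and take $b=(|u|-T)_+$ and $Y=Y_D[b]$. Then $-L(b-Y)\le1_G$ and $(b-Y)_+\in H_0(D)$. Since $2p'\ge2$, the set $\{b>Y\}\subset\{|u|>T\}$ has measure at most $CR^{d-2\eps}$. Lemma~\ref{tools}(c) gives
\[
|u|\le T+Y+CR^{2-4\eps/d}\le V+Y
\]
for all $R$ above a deterministic threshold. It remains to obtain the last property in \eqref{Y}. We define
\[
\Theta_R:=\sup_u\ \min_{y\in\mathcal Z}\ \sup_{1\le r\le R/2}\fint_{B_r}1_G\,\theta\big(Y_{B_{2R}(y)}[(|u|-T)_+]\big)\in[0,1],
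\]
where the supremum is over all $u$ as in the lemma. The constraints on $u$ and the quantity maximized are jointly measurable in $(a,u)\in\Omega\times W^{1,1}(B_{5R})$. So $\Theta_R$ is measurable for the completed probability measure, by the measurable projection theorem. We will prove that, almost surely,
\begin{equation}\label{average}
\frac1{\#\mathcal Z}\sum_{y\in\mathcal Z}\Theta_R(a(\cdot+y))\to0\qquad\text{as }R\to\infty.
\end{equation}
By stationarity this implies $\en{\Theta_R}\to0$. Then $\Theta_R\to0$ almost surely along a subsequence, which is the claim.

\step2 Fix $a$ and a large $R$. For each $y\in\mathcal Z$ choose a solution $u_y$ in $B_{5R}(y)\supset B_{4R}$ which realizes at least half of the supremum defining $\Theta_R(a(\cdot+y))$. There is $b\in H(B_{2R})$ with
\begin{equation}\label{b}
b\ge\max_y(|u_y|-T)_+\qquad\text{and}\qquad\|Lb\|_{L^1(B_{2R})}+|\{b>0\}|=o(R^d).
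\end{equation}
If $p=1$, then $|u_y|\le T$ and we take $b=0$. If $p>1$, we apply Lemma~\ref{lm4} to the $N\lesssim R^d$ functions $cR^{3\eps-2}u_y(2R\,\cdot)$, with a small constant $c$, the threshold $cR^\eps$, and $\delta=\eps/(4d)$. The ergodic theorem supplies the bound $\Lambda$. Scaling back gives \eqref{b}, with the bound $CR^{d-\eps/4}$.

The ball $D=B_{2R}$ competes in the minimum for every one of the shifted fields. So, with $Y=Y_D[b]$, monotonicity in the boundary data gives
\[
\Theta_R(a(\cdot+y))\le2\sup_{1\le r\le R/2}\fint_{B_r(y)}1_G\,\theta(Y)\qquad\text{for all }y\in\mathcal Z.
\]
By the weak-type maximal inequality, \eqref{average} follows once we know that $\int_{B_R}1_G\theta(Y)=o(R^d)$.

\step3 Let $Y'=Y_D[0]$, so that $0\le Y'\le\min\{V,Y\}$. Let $\eta$ be a cutoff for $B_R$ in $B_{2R}$. Testing the equation of $Y'$ with $\eta^2$ and using Lemma~\ref{tools}(a), we get
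\[
\int\eta^21_G\theta(Y')\le2\Big(\int\mu|\nabla\eta|^2\Big)^{\frac12}\Big(\int\eta^2e(Y')\Big)^{\frac12}\le4V\int\mu|\nabla\eta|^2=o(R^d).
\]
The function $w=Y-Y'-b\in H_0(D)$ solves $-Lw+1_G(\theta(Y)-\theta(Y'))=Lb$. Testing with $\theta(w/\delta)$ and letting $\delta\to0$ bounds the integral of $1_G(\theta(Y)-\theta(Y'))$ over $\{w>0\}$ by $\|Lb\|_{L^1}$. On $\{w\le0\}\cap\{b=0\}$ we have $Y=Y'$. Hence
\[
\int_D1_G\big(\theta(Y)-\theta(Y')\big)\le\|Lb\|_{L^1(D)}+|\{b>0\}|=o(R^d).
\]
Adding the two estimates completes the proof. \qed

\section{Proof of Lemma~\ref{lm4}}

Fix a large even integer $\sigma\ge4$ and let $\beta=1+1/\sigma$. Constants may depend on $d,p,q,\Lambda$ and $\sigma$. We will use repeatedly that $\int_{B_2}\mu u_i^2\lesssim1$.

Each $u_i$ receives its own cutoff. The set $I_i$ of radii $\rho\in(1,2)$ with $\int_{\partial B_\rho}|u_i|^{2p'}\le2$ has measure at least $\frac12$. Put
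\[
\Sigma_i=\{x:|x|\in I_i\},\qquad\xi_i(x)=\frac{|I_i\cap(|x|,2)|}{|I_i|},\qquad\zeta_i=\xi_i^{\sigma+1},\qquad y_i=\zeta_iu_i\in H_0(B_2).
\]
Then $\xi_i=1$ on $B_1$ and $|\nabla\xi_i|\le2\cdot1_{\Sigma_i}$. We define
\[
Z=\Big(1+\sum_iy_i^\sigma\Big)^{\frac1\sigma},\qquad\pi_i=\Big(\frac{y_i}Z\Big)^\sigma,\qquad\omega_i=y_i^{\sigma-2}Z^{\beta-\sigma},\qquad\mathcal D=\sum_i\omega_ie(y_i),\qquad E=\int_{B_2}\mathcal D.
\]
Note that $\sum_i\pi_i\le1$ and $\omega_i\le1$, so $E<\infty$. Since $\nabla Z=\sum_i(y_i/Z)^{\sigma-1}\nabla y_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eZ}
e(Z)\le\sum_i(y_i/Z)^{\sigma-2}e(y_i)=Z^{2-\beta}\mathcal D.
\end{equation}

\step1 We prove a joint Caccioppoli inequality. Regard $\Phi=Z^\beta/\beta$ as a function of $(y_i)_i\in\R^N$. Its derivatives are $\Phi_i=\omega_iy_i$ and
\[
\Phi_{ij}=(\sigma-1)\omega_i\delta_{ij}-(\sigma-\beta)y_i^{\sigma-1}y_j^{\sigma-1}Z^{\beta-2\sigma}.
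\]
By the Cauchy--Schwarz inequality, $(\beta-1)\operatorname{diag}(\omega_i)\le(\Phi_{ij})\le(\sigma-1)\operatorname{diag}(\omega_i)$. Test the equation of $u_i$ with $\zeta_i\Phi_i\in H_0(B_2)$ and sum over $i$. With $h_i=u_i\nabla\zeta_i$ we have $\zeta_i\nabla u_i=\nabla y_i-h_i$, and so
\[
\int\sum_{i,j}\Phi_{ij}\nabla y_j\cdot a\nabla y_i=\int\sum_{i,j}\Phi_{ij}\nabla y_j\cdot ah_i-\int\sum_i\omega_ih_i\cdot a(\nabla y_i-h_i).
\]
Because $a^Ta_{\rm sym}^{-1}a=a\,a_{\rm sym}^{-1}a^T$ has norm $\mu$, both $|h\cdot a\nabla y|$ and $|\nabla y\cdot ah|$ are at most $\mu^{1/2}|h|e(y)^{1/2}$. Young's inequality therefore gives
\[
E\lesssim\int\mu\sum_i\omega_iu_i^2|\nabla\zeta_i|^2.
\]
Where $\xi_i\le N^{-1/\sigma}$, we have $|\nabla\zeta_i|^2\lesssim N^{-2}$. Elsewhere, $u_i^2|\nabla\zeta_i|^2\lesssim N^{2/\sigma}1_{\Sigma_i}y_i^2$. We now use $\omega_iy_i^2=\pi_iZ^\beta$, the inequality $\pi_i\le2(\sqrt{\pi_i}-N^{-1})_+^2+2N^{-2}$, and $\int\mu Z^2\lesssim N$. This gives
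\begin{equation}\label{joint}
E\lesssim N^{2/\sigma}\Big(1+\int\mu Z^\beta\sum_i1_{\Sigma_i}\big(\sqrt{\pi_i}-N^{-1}\big)_+^2\Big).
\end{equation}

\step2 We split the last integral according to the size of $Z$. Let $C_0$ be a large constant. The region $\{Z\le2C_0N^{2/\sigma}\}$ contributes at most $CN^{4/\sigma}$. The region $\{Z\ge N^2\}$ contributes at most $N^{2(\beta-2)}\int\mu Z^2\lesssim1$. It remains to treat the regions $\{\ell\le Z\le2\ell\}$ for dyadic $\ell\in[C_0N^{2/\sigma},N^2]$.

Let $0\le\chi\le1$ be Lipschitz, equal to $1$ on $[1,2]$ and supported in $[\frac12,4]$. Put
\[
g_i=\chi(Z/\ell)\big(\sqrt{\pi_i}-N^{-1}\big)_+,\qquad F=\sum_i1_{\Sigma_i}g_i^2\le1.
\]
The region contributes at most $4\ell^\beta\int\mu F$. The chain rule and \eqref{eZ} give $\sum_ie(g_i)\lesssim\ell^{-\beta}\mathcal D$.

Where $g_i>0$ we have $|u_i|\ge\frac12\ell N^{-2/\sigma}$. So, for $\rho\in I_i$, the set $\{g_i>0\}\cap\partial B_\rho$ has area at most
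\[
t^n:=2\big(2N^{2/\sigma}/\ell\big)^{2p'}.
\]
If $C_0$ is large, this is less than half the area of the sphere. The Sobolev inequality for $W^{1,1}(\partial B_\rho)$ then gives $\int_{\partial B_\rho}g_i^2\lesssim t\int_{\partial B_\rho}g_i|\nabla g_i|$. We integrate over $I_i$, sum over $i$, and use $F\le1$:
\[
\int F\lesssim t\int F^{\frac12}\Big(\sum_i|\nabla g_i|^2\Big)^{\frac12}\lesssim t\Big(\int\lambda^{-1}F\Big)^{\frac12}(\ell^{-\beta}E)^{\frac12}\lesssim t\Big(\int F\Big)^{\frac12(1-\frac1q)}(\ell^{-\beta}E)^{\frac12}.
\]
Hence $(\int F)^{1+1/q}\lesssim t^2\ell^{-\beta}E$. Let $\vartheta=\frac{1-1/p}{1+1/q}$, which is less than $1$ because $s>0$. Then
\[
\ell^\beta\int\mu F\lesssim\ell^\beta\Big(\int F\Big)^{\frac1{p'}}\lesssim\ell^{\beta(1-\vartheta)}t^{2\vartheta}E^\vartheta\lesssim N^{4/\sigma}\,\ell^{\frac{\beta s-4/n}{1+1/q}}E^\vartheta.
\]
The hypothesis $s\le4/n$ gives $\beta s-4/n\le2/\sigma$, so the right side is at most $N^{8/\sigma}E^\vartheta$. There are $O(\log2N)$ values of $\ell$, and \eqref{joint} becomes $E\lesssim N^{11/\sigma}(1+E^\vartheta)$. Choosing $\sigma$ large in terms of $\delta$ and $\vartheta$, we obtain $E\lesssim N^\delta$.

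\step3 In $B_1$ we have $y_i=u_i$. Hence $Z\ge\max_i|u_i|$ there, and
\[
0\le LZ=\sum_{i,j}\frac{\partial^2Z}{\partial y_i\partial y_j}\nabla u_j\cdot a\nabla u_i\le(\sigma-1)Z^{1-\beta}\mathcal D\lesssim\mathcal D.
\]
By \eqref{eZ}, $e(Z)/Z\le\mathcal D$ in $B_2$. Since $Z=1$ on $\partial B_2$, Poincar\'e's inequality and \eqref{holder} give $\int Z^{1/2}\lesssim1+E^{1/2}$.

Let $b=\Gamma(Z)$ with $\Gamma(z)=(2\sqrt z-\sqrt T)_+^2$. Then $\Gamma(z)\ge(z-T)_+$, $0\le\Gamma'\le4$ and $0\le\Gamma''\le2/z$. So $Lb=\Gamma'(Z)LZ+\Gamma''(Z)e(Z)$ has integral at most $CE$ over $B_1$. Finally, $\{b>0\}=\{Z>T/4\}$ has measure at most $2T^{-1/2}\int Z^{1/2}$. \qed

\section{Proof of Theorem~\ref{counter}}

Necessarily $n=d-1\ge2$. It suffices to treat $m\le2$, since further components can be added with the identity as coefficient. We identify $\R^2$-valued solutions with complex ones, the scalar product being $\re(\bar zw)$. Write $x=(\tau,x')\in\R\times\R^n$, fix $\eps\in(0,1)$, and let
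\[
\omega(\tau)=(1+\tau^2)^{1/2},\qquad F(\tau)=\int_0^\tau\omega^{-1-\eps}.
\]
The function $F$ is bounded. We first construct a function and a flux, and then choose $a$ to relate them.

\step1 Let $E,J$ be matrices with $e:=E\cdot J>0$. The symmetric map
\[
a=\frac{J\otimes J}e+\frac{|J|^2}e\Big(\mathrm{Id}-\frac{E\otimes E}{|E|^2}\Big)
\]
satisfies
\begin{equation}\label{pair}
aE=J,\qquad\mu\le2|J|^2/e,\qquad\lambda^{-1}\le3|E|^2/e.
\end{equation}
For the last bound, write $\xi=cE+\xi'$ with $\xi'\perp E$. Then $e\,\xi\cdot a\xi=(\xi\cdot J)^2+|J|^2|\xi'|^2$. From $ce=\xi\cdot J-\xi'\cdot J$ we get $c^2e\le2\,\xi\cdot a\xi$. From $e\le|E||J|$ we get $e|\xi'|^2/|E|^2\le\xi\cdot a\xi$. Adding these proves the bound.

Let $\gamma(\tau)=c_0F(\tau)e_1\in\R^n$, where $c_0\sup|F|=\frac14$. Let $t(\tau)$ be smooth, with bounded derivative and $0<t\le c_1\omega^{-1-\eps}$. For every integer $k\ne0$ we have
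\[
|F(\tau+k)-F(\tau)|\gtrsim\omega(\tau)^{-1-\eps}+\omega(\tau+k)^{-1-\eps}.
\]
So, if $c_1$ is small, the tube $\mathcal T=\{|x'-\gamma(\tau)|<t(\tau)\}$ has pairwise disjoint integer translates. We use the coordinates $(\tau,y)$ given by $x'=\gamma+ty$, for which $dx=t^nd\tau\,dy$.

Suppose we are given a locally Lipschitz function $\hat u(\tau,y)$ and a locally bounded divergence-free field $\hat J=(\hat J_0,\hat J')$, both vanishing for $|y|\ge1$. Suppose also that $\hat e:=\nabla\hat u\cdot\hat J\ge0$, and that $\nabla\hat u$ and $\hat J$ vanish a.e.\ on $\{\hat e=0\}$. Define
\[
u(x)=\hat u(\tau,y),\qquad J(x)=t^{-n}\big(\hat J_0,\ \hat J_0(\gamma'+t'y)+t\hat J'\big).
\]
Then $J$ is divergence free and $\nabla u\cdot J=t^{-n}\hat e$. On $\{\hat e>0\}$ we define $a$ by \eqref{pair} with $E=\nabla u$. We copy it to the integer translates of this set and put $a=\mathrm{Id}$ elsewhere. Then $a$ is periodic and $a\nabla u=J$ in $\R^d$, so $u$ is $a$-harmonic. On $\{\hat e>0\}$,
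\begin{equation}\label{mulambda}
\mu\lesssim t^{-n}\,\frac{|\hat J_0|^2+t^2|\hat J'|^2}{\hat e},\qquad\lambda^{-1}\lesssim t^{n-2}\,\frac{t^2|\partial_\tau\hat u|^2+|\nabla_y\hat u|^2}{\hat e}.
\end{equation}
It remains to arrange that $\mu\in L^p$ and $\lambda^{-1}\in L^q$ on this set, and that $u$ grows slowly enough.

Except in Step~5, we take $t=c_1\omega^{-B}$ and $|\hat u|\lesssim V:=\omega^\nu$, where $B\ge1+\eps$ and
\begin{equation}\label{B}
B(ns-2)\ge(1+\eps)(2+s).
\end{equation}
Put $\varkappa=t^n\omega^{1+\eps}$, so that $\int_{\mathcal T}\varkappa^{-1}<\infty$. The moment bounds hold as soon as
\begin{equation}\label{suff}
\mu\lesssim\varkappa^{-1/p}\qquad\text{and}\qquad\lambda^{-1}\lesssim\varkappa^{1/p}t^{-2}\omega^{2+2\eps},
\end{equation}
because \eqref{B} bounds the last expression by $C\varkappa^{-1/q}$. If $\nu\ge Bn/(2p')$, integration over the tube gives
\begin{equation}\label{norm}
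\|u\|_{2p',B_R}\lesssim R^{\nu-(B+1)n/(2p')}\qquad\text{for }R\ge1.
\end{equation}

\step2 We treat the scalar case, in which $p>1$ and $s>4/n$, and hence $n\ge3$. Filonov \cite{Fil} proved that there are a bounded, symmetric, uniformly positive definite matrix field $\mathsf A$ on $\R^3$ and a function $0\ne U\in C^1_c(\R^3)$ with $-\nabla\cdot\mathsf A\nabla U=U$. (We have absorbed the eigenvalue into $\mathsf A$.) From this we obtain, for every $n\ge3$, bounded real fields $U\in C^1$, $\Pi$ and $S$ supported in the unit ball of $\R^n$, with $U\ne0$ and
\begin{equation}\label{profile}
\nabla\cdot S=-\Pi,\qquad U\Pi\approx U^2\approx\Pi^2,\qquad\nabla U\cdot S\approx|\nabla U|^2\approx|S|^2.
\end{equation}
For $n=3$, take $\Pi=U$ and $S=\mathsf A\nabla U$ and rescale. For $n>3$, first translate the support into $\{y_3>1\}$. Then read $y_3$ as the radial variable $\varrho$ of $\R^{n-2}$, multiply $\Pi$ and $S$ by $\varrho^{3-n}$, and rescale.

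For functions $v(\tau)$ and $I(\tau)$, the ansatz
\begin{equation}\label{ansatz}
\hat u=vU,\qquad\hat J=(I\Pi,\,I'S)\qquad\text{gives}\qquad\nabla\cdot\hat J=0,\qquad\hat e=\re(\bar v'I)\,U\Pi+\re(\bar vI')\,\nabla U\cdot S.
\end{equation}
Take $v=V$ and $I=F$. Since $V'/F\approx V/\omega$, \eqref{mulambda} gives $\mu\lesssim t^{-n}\omega/V$ and $\lambda^{-1}\lesssim t^{n-2}V\omega^{1+\eps}$. So \eqref{suff} holds for $\nu=1+Bn/p'+(1+\eps)/p$. The exponent in \eqref{norm} is then
\[
2+\frac\eps p-\frac{2-(B-1)n}{2p'}.
\]
For $B=1+2/n$ and $\eps=0$, strict inequality in \eqref{B} is equivalent to $s>4/n$. We can therefore choose $B\in(1,1+2/n)$, and then $\eps\le B-1$ so small that \eqref{B} holds and the exponent is less than $2$.

\step3 Now let $m=2$. Define a phase $\kappa$ by $\kappa'=\frac12F'-FV'/V$, and put
\[
v=Ve^{i\kappa},\qquad I=V^{-1}e^{i\kappa}(F+i).
\]
Then $\bar vI=F+i$ and $\re(\bar v'I)=FV'/V+\kappa'$. Hence
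\begin{equation}\label{transformer}
\re(\bar v'I)=\re(\bar vI')=\tfrac12F',\qquad|v|+|v'|\lesssim V,\qquad|I|+|I'|\lesssim V^{-1}.
\end{equation}
For $n\ge3$, the ansatz \eqref{ansatz} now yields
\begin{equation}\label{bounds}
|\hat u|\lesssim V,\qquad|\nabla\hat u|^2\lesssim\frac{V^2}{F'}\hat e,\qquad|\hat J|^2\lesssim\frac1{V^2F'}\hat e,\qquad\int\hat e\,dy\lesssim F'.
\end{equation}
Step~4 provides a pair with the same properties for $n=2$.

Suppose that $s>2/n$, and choose $B$ so large that \eqref{B} holds. By \eqref{mulambda} and \eqref{bounds}, $\mu\lesssim t^{-n}V^{-2}\omega^{1+\eps}$ and $\lambda^{-1}\lesssim t^{n-2}V^2\omega^{1+\eps}$. So \eqref{suff} holds for $2\nu=Bn/p'+(1+\eps)(1+1/p)$. The exponent in \eqref{norm} is at most $(1+\eps)(1+1/p)/2$, and the total energy is at most $C\int F'<\infty$.

\step4 Let $n=2$, identify $y$ with a complex number, and write $\nabla^\perp=(\partial_2,-\partial_1)$. We use the conformal coordinate
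\[
\zeta=\ell+i\vartheta=\log\frac{y+c}{y-c},\qquad\vartheta\in(-\pi,\pi],
\]
with $c>0$ so small that $|\zeta|<\frac14$ for $|y|\ge1$. Then $\nabla\ell=\nabla^\perp\vartheta$ and $|\nabla\ell|^2dy=d\ell\,d\vartheta$. On $\{|\zeta|\ge\frac14\}$ we have $|\nabla\ell|\approx e^{|\ell|}$. Let $\Lambda(\tau)\ge2$ be smooth, and put $h=\min\{1,e^{2(\Lambda-|\ell|)}\}$. In $\{|\zeta|\ge1\}$ we set
\[
\hat u=v\max\{-1,\min\{\ell/\Lambda,1\}\},\qquad\hat J_0=-\partial_\ell(Ih)|\nabla\ell|^2,\qquad\hat J'=\partial_\tau(Ih)\nabla\ell.
\]
This field is locally bounded. It is divergence free because $\ell$ is harmonic, and because the lines $y=\pm c$ are removable for bounded fields.

In $\{|\zeta|<1\}$ we bring the solution to zero. Write $\zeta=\varrho e^{i\varphi}$ and let $g(\varrho)=\min\{\varrho,2(\varrho-\frac14)_+\}$. Choose smooth functions $\chi_l(\varrho)$, $l\ge0$, with $\sum_l\chi_l^2=1$ on $(\frac14,1]$ and $\chi_0=1$ on $[\frac12,1]$. We require that $|\chi_l'|\lesssim2^l$, that $\varrho-\frac14\approx2^{-l}$ on the support of $\chi_l$, and that only consecutive supports meet. The map $f_l=2^{-l/2}g\chi_le^{i2^l\varphi}$ has Jacobian $(g^2\chi_l^2)'/(2\varrho)$ with respect to $\zeta$. Let $f^{\rm e}$ and $f^{\rm o}$ be the sums of the $f_l$ over even and over odd $l$, and put
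\[
U=\re f^{\rm e}+i\re f^{\rm o},\qquad\Sigma=\im f^{\rm e}+i\im f^{\rm o}.
\]
These functions are Lipschitz, vanish for $\varrho\le\frac14$, and equal $\ell$ and $\vartheta$, respectively, for $\varrho\ge\frac12$. Summing the Jacobians gives
\[
\re(\nabla\bar U\cdot\nabla^\perp\Sigma)=\frac{gg'}\varrho|\nabla\ell|^2\approx g\gtrsim|U|^2+|\nabla U|^2+|\nabla\Sigma|^2.
\]
Let $\eta(\varrho)$ be a real cutoff, equal to $1$ near $\varrho=1$ and to $0$ for $\varrho\le\frac12$. In $\{|\zeta|<1\}$ we set
\[
\hat u=\frac v\Lambda U,\qquad\hat J_0=0,\qquad\hat J'=\nabla^\perp\Big(\eta I'\vartheta+(1-\eta)\frac{F'}{2\bar v}\Sigma\Big).
\]
The two definitions agree near $|\zeta|=1$. By \eqref{transformer}, and because $U$ and $\Sigma$ are real on the support of $\eta$,
\[
\hat e=F'|\nabla\ell|^2\cdot\begin{cases}h&\text{if }|\ell|>\Lambda,\\ 1/(2\Lambda)&\text{if }|\ell|<\Lambda\text{ and }|\zeta|\ge\frac12,\\ gg'/(2\Lambda\varrho)&\text{if }|\zeta|<\frac12.\end{cases}
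\]
For $\Lambda\equiv2$ this gives \eqref{bounds}, which completes the case $s>2/n$.

\step5 There remains the triple $(d,p,q)=(3,1,\infty)$. We use the pair of Step~4 with $V=\omega^{1+\eps}$ and $\Lambda=2\omega^{3+3\eps}$. The field $\hat J_0$ is supported in $\{|\ell|\ge\Lambda\}$, where it has modulus $2|I|h|\nabla\ell|^2$ and where $\nabla_y\hat u=0$. The formula for $\hat e$ therefore gives $\int\hat e\,dy\lesssim F'$ and
\[
|\nabla_y\hat u|^2\lesssim\frac{V^2}{\Lambda F'}\hat e\lesssim\hat e,\qquad\int\frac{|\hat J_0|^2}{\hat e}\,dy\lesssim\frac1{V^2F'}=\omega^{-1-\eps}.
\]
Moreover, $|\partial_\tau\hat u|^2+|\hat J'|^2\le Q(\tau)\hat e$ for some continuous function $Q$. The pair does not depend on $t$, so we may choose $t$ as in Step~1 with $t^2Q\le\omega^{-2}$. Then \eqref{mulambda} gives $\lambda^{-1}\lesssim1$ and $\int_{\mathcal T}\mu\lesssim\int\omega^{-1-\eps}d\tau<\infty$. Finally, $|u|\lesssim\omega^{1+\eps}$. \qed

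\section{Appendix}

\subsection{Scalar subsolutions and barriers.}

Let $m=1$. The following rules are standard consequences of approximation and of weak compactness in $H(B)$.
\begin{itemize}
\item $H(B)$ is stable under Lipschitz functions of finitely many elements, and under products of bounded elements.
\item If $v\in H(B)$ and $\int_B\mu v^2<\infty$, then $\zeta v\in H_0(B)$ for every Lipschitz $\zeta$ vanishing on $\partial B$.
\item An element of $H(B)$ which is dominated in modulus by an element of $H_0(B)$ lies in $H_0(B)$.
\item By \eqref{sector}, an inequality $-Lv\le f$ with $v\in H(B)$ and $f\in L^1$ can be tested with bounded nonnegative elements of $H_0(B)$. If $f$ is bounded, it can be tested with all nonnegative elements.
\end{itemize}
Testing with $\zeta\theta(v/\delta)$ and letting $\delta\to0$ gives Kato's inequality $-Lv_+\le f1_{\{v>0\}}$. In particular, the sum of an $A$-barrier and an $A'$-barrier is an $(A+A')$-barrier. Parts (a)--(c) below hold with the same constants for the rescaled pair $(a_k,G_k)$.

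\begin{lemma}\label{tools}
Let $D$ be a ball, $W$ an $A$-barrier in $D$, $v\in H(D)$ and $\eta\in C_c^1(D)$. Parts {\rm(d)} and {\rm(e)} hold almost surely, for all sequences $r_k\to\infty$ and $l_k\to\infty$.
\begin{itemize}
\item[(a)] If $0\le v\le k$ and $-Lv\le f$ with $f\ge0$, then $\int\eta^2e(v)\le2k\int\eta^2f+4k^2\int\mu|\nabla\eta|^2$. Moreover, $\int\eta^2e(\log(1+W\wedge k))\le2A\int\eta^2+4\int\mu|\nabla\eta|^2$ for all $k$.
\item[(b)] If $-Lv\le0$ and $v\le C_0+\frac\delta2W$ with $C_0,\delta>0$, then $g=(v-\delta W)_+$ belongs to $H(D)$ and satisfies $g\le C_0$ and $-Lg\le\delta A1_G$.
\item[(c)] If $d\ge3$, $v_+\in H_0(D)$ and $-Lv\le A1_G$, then $v\le C(d,M)\,A\,|G\cap\{v>0\}|^{2/d}$.
\item[(d)] If $g_k$ are uniformly bounded and $-L_kg_k\le A$ in $B_{l_k}$, then a subsequence converges in $L^1_{\rm loc}$ to a function $g$ with $-\nabla\cdot\ah\nabla g\le A$.
\item[(e)] Let $G'$ be a given stationary set of positive density, and let $Y_k$ be $A$-barriers in $B_{l_kr_k}$. If $|G'\cap\{Y_k>1\}\cap B_{\rho r_k}|=o(r_k^d)$ for every $\rho$, then $r_k^{-2}Y_k(r_k\cdot)\to0$ locally in measure.
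\end{itemize}
\end{lemma}

\begin{proof}
(a) Test with $\eta^2v$ and with $\eta^2/(1+W\wedge k)$, respectively, and use Young's inequality.

(b) With $k=2C_0/\delta$ we have $g=(v\wedge2C_0-\delta(W\wedge k))_+\in H(D)$. On $\{g>0\}$, the gradient of $g$ equals that of $v-\delta(W\wedge k)$. Test the inequality $-L(v-\delta(W\wedge k))\le\delta A1_G$ with $\zeta\theta(g/\delta')$, where $\zeta\ge0$, and let $\delta'\to0$.

(c) Let $g\in H_0(D)$, extended by zero, and let $S\subset G$ have measure $\rho^d>0$. For a.e.\ $x\in G$, the Riesz potential estimate and \eqref{good} give
\[
|g(x)|\lesssim\sum_{j\in\Z}2^j\rho\fint_{B_{2^j\rho}(x)}|\nabla g|\lesssim\sum_{j\in\Z}2^j\rho\Big(\fint_{B_{2^j\rho}(x)}e(g)\Big)^{\frac12}.
\]
The $j$th term has $L^2(S)$-norm at most $C2^j\rho\min\{1,2^{-jd/2}\}(\int e(g))^{1/2}$. Since $d\ge3$, summation gives
\[
\int_S|g|\lesssim|S|^{\frac12+\frac1d}\Big(\int e(g)\Big)^{\frac12}.
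\]
For $k\ge0$, let $S_k=G\cap\{v>k\}$ and $\mathcal I(k)=\int_G(v-k)_+$. Testing with $(v-k)_+$ gives $\int e((v-k)_+)\le A\,\mathcal I(k)$. Therefore $\mathcal I(k)\lesssim A|S_k|^{1+2/d}=A(-\mathcal I'(k))^{1+2/d}$. Integrating this differential inequality shows that $\mathcal I(k)=0$ for some $k\lesssim A|S_0|^{2/d}$. For this $k$ the energy of $(v-k)_+$ vanishes, so $v\le k$ a.e.\ in $D$.

(d) By (a), the energies of $g_k$ are locally bounded. Along a subsequence, $g_k\to g$, $\nabla g_k\rightharpoonup\nabla g$ and $a_k\nabla g_k\rightharpoonup J_0$ in $L^1_{\rm loc}$, with $-\nabla\cdot J_0\le A$. Fix $\xi$, and put $w_k=g_k-\psi_{\xi,k}$, $w=g-\xi\cdot x$ and $J=J_0-\ah\xi$. Let $h$ be Lipschitz, let $0\le\zeta\in C_c^1$, and let $T_\delta$ be the truncation to $[-\delta,\delta]$. Test $-L_kw_k\le A$ with $\zeta(\delta+T_\delta(w_k-h))$ and drop the nonnegative energy term. This gives
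\[
\int\zeta\,1_{\{|w_k-h|<\delta\}}\nabla h\cdot a_k\nabla w_k\ge-C\delta.
\]
For all but countably many $\delta$, the indicator functions converge in measure. Letting $k\to\infty$ and then $\delta\to0$, we find that $\nabla w\cdot J=\nabla h\cdot J\ge0$ a.e.\ on $\{w=h\}$. Countably many such sets cover $\R^d$ up to a null set, since $w\in W^{1,1}_{\rm loc}$. So $(\nabla g-\xi)\cdot(J_0-\ah\xi)\ge0$ a.e., first for rational $\xi$ and then for all $\xi$. As after \eqref{minty}, this implies $J_0=\ah\nabla g$.

(e) The functions $g_k=\theta(r_k^{-2}Y_k(r_k\cdot))$ are precompact in $L^1_{\rm loc}$, by (d) applied to $1-g_k$. The hypothesis gives $\int_{B_\rho}1_{G'}(r_k\cdot)g_k\to0$. By the ergodic theorem, every limit $g$ satisfies $\en{1_{G'}}\int_{B_\rho}g=0$, and so $g=0$.
\end{proof}

\end{document}
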